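\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\dk}{d_{\mathrm{kol}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the influence criterion for monochromatic subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs with boundedly many influential vertices, Mani and Mikulincer showed that the number of monochromatic triangles in a random $2$-coloring is asymptotically normal exactly when its standardized fourth moment tends to $3$ and no edge is influential. We derive both directions from one short application of Stein's method. The proof works for every fixed subgraph and gives faster rates of convergence.
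\end{abstract}

\section{Introduction}

Color the vertices of a large graph $G$ independently and uniformly with $c$ colors, and count the monochromatic copies of a fixed graph $H$. This statistic generalizes the birthday problem, and its fluctuations depend on how the copies of $H$ overlap. Often a single number decides whether they are Gaussian: it suffices that the standardized fourth moment tend to $3$. This \emph{fourth-moment phenomenon} holds for edges \cite{BDM}, for triangles when $c\ge5$ \cite{BFY}, and for every connected $H$ when $c\ge 30$ \cite{DHM}.

With two colors it fails already for triangles \cite{BFY}. Mani and Mikulincer \cite{MM} identified the obstruction as an \emph{influential edge}, one that lies in a number of triangles comparable to the standard deviation of the count. The two halves of their proof use different tools. Sufficiency rests on the martingale bound of \cite{BFY} and on an expansion of the fourth moment into counts of $32$ subgraphs. Necessity uses the invariance principle, the diagonalization of a Gaussian quadratic form, a tail estimate, and a limit theorem for the second Wiener chaos. This suggests a question.

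\begin{center}
\emph{Can both directions of the criterion be read off from one elementary estimate?}
\end{center}

We show that they can. The argument has three steps.
\begin{enumerate}
\item We prove a normal approximation bound for arbitrary polynomials in random signs (Proposition~\ref{prop:stein}). It has two error terms.
\item For subgraph counts, these terms are controlled by the fourth moment and by the largest influence of a pair of vertices. This gives sufficiency.
\item Both terms tend to zero once the colors of the influential vertices are fixed. Every limit is therefore a finite Gaussian mixture, and this gives necessity.
\end{enumerate}
The only outside input to the main theorem is the standard Lemma~\ref{lem:stein}. No step distinguishes triangles from other graphs.

\subsection{Setup and Main Results}
Fix a connected graph $H$ on $r\ge2$ vertices, and let $G$ be a finite graph containing at least one copy of $H$. Color its vertices by independent uniform signs $X_v\in\{\pm1\}$. Let $T$ be the number of monochromatic copies of $H$, and put
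\[
\sigma:=\sqrt{\operatorname{Var}(T)},\qquad Z=Z(H,G):=\frac{T-\EE[T]}{\sigma},\qquad \kappa:=\EE[Z^4]-3.
\]
For $U\subseteq V(G)$, let $D_U$ be the number of copies of $H$ whose vertex set contains $U$, and write $D_v=D_{\{v\}}$. The largest influence of a pair is
\[
M:=\max_{|U|=2}\frac{D_U}{\sigma}.
\]
When $H$ is a triangle, only edges contribute to this maximum. For a sequence $\{G_n\}$ we write $\sigma_n,Z_n,\kappa_n,M_n$. Throughout, $\mcZ$ is a standard Gaussian, $W_1$ and $\dk$ are the Wasserstein and Kolmogorov distances, and $\lesssim$ hides a constant depending only on $r$.

\begin{defn}\label{def:bounded}
A sequence $\{G_n\}$ has \emph{boundedly many influential vertices} if there are sets $K_n\subseteq V(G_n)$ with
\[
\sup_n|K_n|<\infty\qquad\text{and}\qquad \delta_n:=\max_{v\notin K_n}\frac{D_v}{\sigma_n}\longrightarrow0 .
\]
\end{defn}

This is the hypothesis $\sup_n|\mathcal I_n|<\infty$ of \cite[Theorem 1.3]{MM}, as it is spelled out in \cite[Section 4]{MM}.

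\medskip
\paragraph{\bf Characterizing asymptotic normality with pairwise influences.}
The following theorem, with $H$ a triangle, gives the main result of Mani and Mikulincer \cite[Theorem 1.3]{MM}.

\begin{thm}\label{thm:main}
Let $H$ be a fixed connected graph.
\begin{enumerate}
\item If $\{G_n\}$ has boundedly many influential vertices and $\limsup_n M_n>0$, then $Z_n$ does not converge in law to $\mcZ$. In particular, $\limsup_n d(Z_n,\mcZ)>0$ for $d=\dk$ and for $d=W_1$.
\item For every $G$,
\[
W_1(Z,\mcZ)\lesssim (M+|\kappa|)^{1/2}\qquad\text{and}\qquad \dk(Z,\mcZ)\lesssim (M+|\kappa|)^{1/4}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:iff}
If $\{G_n\}$ has boundedly many influential vertices, then $Z_n\to\mcZ$ in law if and only if $M_n\to0$ and $\kappa_n\to0$.
\end{cor}

Since $\dk\le1$, the second item implies
\[
\dk(Z,\mcZ)\lesssim (M^{1/2}+|\kappa|)^{1/5}\qquad\text{and}\qquad \dk(Z,\mcZ)\lesssim(M^2+|\kappa|)^{1/8}.
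\]
The former is the rate of \cite[Theorem 1.3]{MM}. The latter improves the exponent $1/20$ obtained for general $H$ in \cite[Theorem 1.4]{MM}. The first item proves \cite[Conjecture 1.5]{MM} for sequences satisfying Definition~\ref{def:bounded}. We do not settle that conjecture for arbitrary sequences.

\begin{rmk}
The rates in \cite{MM} are printed with $\kappa$ in place of $|\kappa|$. Lemma~\ref{lem:count} gives $M\le 2^{r-1}$ and $\kappa\ge-2^{3-2r}M^2$. Hence $M^2+|\kappa|\le3(M^2+\kappa)$ always. For triangles we have $M\le4$ and $\kappa\ge -M^2/8$, so $M^{1/2}+|\kappa|$ and $M^{1/2}+\kappa$ are comparable whenever $M$ is bounded away from $4$. At that endpoint the absolute value is needed. For $n$ triangles on a common edge, $Z_n$ is uniformly bounded and tends to a random sign, while $M_n\to4$ and $\kappa_n\to-2$, so that $M_n^{1/2}+\kappa_n\to0$.
\end{rmk}

\paragraph{\bf A central limit theorem without a moment condition.}
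When no vertex is influential, the fourth moment plays no role.

\begin{thm}\label{thm:vertex}
For every $G$, we have $W_1(Z,\mcZ)\lesssim\max_{v}D_v/\sigma$.
\end{thm}

As $W_1(Z,\mcZ)\le2$, this implies \cite[Theorem 3.1]{MM}, whose bound is the square root of ours plus a fourth-moment term.

\subsection{Related Works}
The closest precedent for our Stein argument is Fang's treatment of monochromatic edges \cite{Fang}. For each edge, he removes from the sum all edges at its endpoint of smaller degree. We do the same with monomials and their least influential variables. Bhattacharya, Fang and Yan \cite{BFY} ordered the vertices by a comparable score to build their martingale for triangles, and their ordering lemma is the forerunner of \eqref{eq:anchor}. The underlying Stein identity is standard. It is related to the decomposition method of \cite{BKR} and to the discrete Malliavin and Clark--Ocone bounds of \cite{NPR,Dob}.

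Fourth-moment theorems for homogeneous polynomials with small influences go back to de Jong \cite{dJ}; see \cite{BJ,DK} for random signs. Biased colorings of edges were recently treated in \cite{ABD}.

The polynomial representation of $Z$ is taken from \cite{MM}, and for edges from \cite{BDM}. The plan of conditioning on the influential vertices and recognizing a Gaussian mixture is also from \cite{MM}. Its last step is a special case of Teicher's identifiability theorem \cite{Tei}, which we prove directly.

Two observations make our proof short. First, when the Stein error is written in Fourier coefficients, it is bounded by sub-sums of the fourth moment, so no subgraphs need to be classified. Second, $D_v$ bounds the \emph{sum} of the coefficients at $v$, whereas \cite{MM} uses it only to bound the sum of their squares. The stronger bound makes the conditional laws asymptotically Gaussian, so the non-Gaussian case analyzed in \cite{MM} does not arise.

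\section{Preliminaries}

\subsection*{Notation}
Let $(X_v)_{v\in V}$ be finitely many independent uniform signs, and write $X^S=\prod_{v\in S}X_v$. By a \emph{polynomial} we mean a real linear combination $F=\sum_S a_SX^S$ over sets with $1\le|S|\le r$. It is \emph{normalized} if $\EE[F^2]=\sum_S a_S^2=1$.

\subsection{Normal Approximation and Fourth Moments}
We use Stein's method in its most basic form.

\begin{lemma}[{\cite[Lemma 2.4 and Theorem 3.3]{CGS}}]\label{lem:stein}
For every square-integrable random variable $Y$,
\[
W_1(Y,\mcZ)\le\sup_f\big|\EE[f'(Y)-Yf(Y)]\big|\qquad\text{and}\qquad \dk(Y,\mcZ)\le2\sqrt{W_1(Y,\mcZ)},
\]
where $f$ ranges over differentiable functions such that $|f'|\le1$ and $f'$ is $2$-Lipschitz.
\end{lemma}

Call an ordered quadruple $(S_1,S_2,S_3,S_4)$ \emph{even} if every vertex lies in an even number of its entries. The expectation $\EE[X^{S_1}X^{S_2}X^{S_3}X^{S_4}]$ is $1$ for even quadruples and $0$ for all others. Any three entries of an even quadruple determine the fourth, and if two entries coincide then so do the other two. An even quadruple therefore consists either of two equal pairs or of four distinct sets. We measure the second kind by
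\[
Q(F):=\sum_{\substack{(S_1,S_2,S_3,S_4)\text{ even}\\ S_i\text{ distinct}}}|a_{S_1}a_{S_2}a_{S_3}a_{S_4}|.
\]
There are three ways to split four positions into pairs, and a constant quadruple fits all three. So a normalized polynomial with nonnegative coefficients satisfies
\begin{equation}\label{eq:fourth}
\EE[F^4]=3-2\sum_Sa_S^4+Q(F).
\end{equation}

\subsection{Monochromatic Counts as Polynomials}

\begin{lemma}\label{lem:count}
The variable $Z$ is the normalized polynomial with $a_S=2^{1-r}D_S/\sigma$ when $|S|$ is even and positive, and $a_S=0$ otherwise. For every nonempty $U\subseteq V(G)$,
\begin{equation}\label{eq:l1}
\sum_{S\supseteq U}a_S\le \frac{D_U}{\sigma}.
\end{equation}
Moreover, $\max_Sa_S=2^{1-r}M\le1$ and $\kappa\ge-2^{3-2r}M^2$.
\end{lemma}

\begin{proof}
A copy of $H$ with vertex set $W$ is monochromatic with indicator
\[
\prod_{v\in W}\frac{1+X_v}2+\prod_{v\in W}\frac{1-X_v}2=2^{1-r}\sum_{S\subseteq W,\ |S|\text{ even}}X^S .
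\]
Summing over copies gives the coefficients. Each copy containing $U$ has at most $2^{r-1}$ vertex subsets containing $U$, which gives \eqref{eq:l1}. Since $D_S$ decreases as $S$ grows, the largest coefficient belongs to a pair. Finally, \eqref{eq:fourth} gives $\kappa\ge-2\sum_S a_S^4\ge-2\max_Sa_S^2$.
\end{proof}

\section{A Fourth-Moment Theorem with Pairwise Influences}

In this section we prove the estimate on which everything rests, and deduce the second item of Theorem~\ref{thm:main}.

\subsection{Normal Approximation for Polynomials}
Let $F=\sum_Sa_SX^S$ be normalized. The Boolean influence of $v$ is $I_v:=\sum_{S\ni v}a_S^2$, and $\sum_vI_v\le r$. In each set $S$ choose a vertex $\pi(S)\in S$ of smallest Boolean influence, breaking ties arbitrarily. Put
\[
J_v:=\sum_{S:\,\pi(S)=v}a_S^2\le I_v,\qquad J(F):=\max_vJ_v .
\]

\begin{prop}\label{prop:stein}
Every normalized polynomial $F$ satisfies
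\[
W_1(F,\mcZ)\le2\sqrt r\,\big(Q(F)+3rJ(F)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Define
\[
F_v:=\sum_{S\ni v}a_SX^S,\qquad Y_v:=\sum_{S:\,\pi(S)=v}a_SX^S,\qquad \Gamma:=\sum_vY_vF_v ,
\]
so that $F=\sum_vY_v$. Let $f$ be as in Lemma~\ref{lem:stein}. Flipping $X_v$ negates $Y_v$ and preserves $F-F_v$, so $\EE[Y_vf(F-F_v)]=0$. Therefore
\[
\EE[Ff(F)]=\sum_v\EE\big[Y_v\big(f(F)-f(F-F_v)\big)\big].
\]
By Taylor's theorem, $f(F)-f(F-F_v)$ differs from $F_vf'(F)$ by at most $F_v^2$. Using Cauchy--Schwarz and $\sum_v\EE[F_v^2]=\sum_vI_v\le r$, we get
\begin{equation}\label{eq:stein}
\begin{aligned}
\big|\EE[f'(F)-Ff(F)]\big|&\le\EE|\Gamma-1|+\sum_v\EE\big[|Y_v|F_v^2\big]\\
&\le \EE\big[(\Gamma-1)^2\big]^{1/2}+\Big(r\sum_v\EE[Y_v^2F_v^2]\Big)^{1/2}.
\end{aligned}
\end{equation}

Both $\EE[(\Gamma-1)^2]$ and $\sum_v\EE[Y_v^2F_v^2]$ expand as sums of $a_Sa_Ta_{S'}a_{T'}$ over certain even quadruples $(S,T,S',T')$, each occurring once. In each sum, the quadruples of distinct sets contribute at most $Q(F)$. It remains to count those made of two equal pairs.

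For the first sum, the terms of $\Gamma$ with $S=T$ add up to $1$, so
\[
\Gamma-1=\sum_{S\ne T,\ \pi(S)\in T}a_Sa_TX^SX^T .
\]
In its square, the only possible pairings are $(S',T')=(S,T)$ and $(S',T')=(T,S)$. Each contributes at most $\sum_{\pi(S)\in T}a_S^2a_T^2=\sum_vJ_vI_v$.

The second sum runs over quadruples with $\pi(S)=\pi(S')=v\in T\cap T'$. For a given $v$, the pairing $S=S'$, $T=T'$ contributes $J_vI_v$. Each of the other two pairings contributes $J_v^2\le J_vI_v$.

Both sums are thus at most $Q(F)+3\sum_vJ_vI_v\le Q(F)+3rJ(F)$. Substitute this into \eqref{eq:stein} and apply Lemma~\ref{lem:stein}.
\end{proof}

\subsection{Graphs Without Influential Pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $F=Z$. By \eqref{eq:fourth} and Lemma~\ref{lem:count},
\[
Q(Z)=\kappa+2\sum_Sa_S^4\le\kappa+2\max_Sa_S\le|\kappa|+M .
\]
If $a_S\neq0$ and $\pi(S)=v$, then $S$ contains another vertex $u$, and $I_u\ge I_v$. Also, \eqref{eq:l1} gives $\sum_{S\supseteq\{u,v\}}a_S^2\le M^2$. Hence
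\begin{equation}\label{eq:anchor}
J_v^2\le I_vJ_v\le\sum_{u\ne v}I_u\sum_{S\supseteq\{u,v\}}a_S^2\le rM^2 .
\end{equation}
So $J(Z)\le\sqrt r\,M$, and Proposition~\ref{prop:stein} gives the bound on $W_1$. The bound on $\dk$ follows from Lemma~\ref{lem:stein}.
\end{proof}

\section{Influential Pairs Prevent a CLT}

We first show that Proposition~\ref{prop:stein} applies automatically when no variable carries much weight. We then use this conditionally on the colors of the influential vertices.

\subsection{Polynomials Without Heavy Variables}
For a polynomial $F=\sum_Sa_SX^S$, with coefficients of either sign, set
\[
L(F):=\max_v\sum_{S\ni v}|a_S| .
\]

\begin{prop}\label{prop:light}
Every normalized polynomial $F$ satisfies $W_1(F,\mcZ)\lesssim L(F)$.
\end{prop}

\begin{proof}
Write $L=L(F)$. Clearly $J(F)\le\max_vI_v\le L^2$. To bound $Q(F)$, take an even quadruple of distinct nonempty sets and reorder it so that $|a_{S_1}|$ is largest. By evenness, some other entry meets $S_1$; call it $S_2$. Since $S_1\ne S_2$, some vertex lies in exactly one of these two sets. It must then lie in a third entry; call it $S_3$. The last entry is determined by the first three, and $|a_{S_4}|\le|a_{S_1}|$. Accounting for the $24$ orderings,
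\[
Q(F)\le24\sum_{S_1}a_{S_1}^2\sum_{S_2\cap S_1\ne\emptyset}|a_{S_2}|\sum_{S_3\cap(S_1\cup S_2)\neq\emptyset}|a_{S_3}|\le24\cdot rL\cdot2rL .
\]
Now apply Proposition~\ref{prop:stein}.
\end{proof}

Theorem~\ref{thm:vertex} follows at once, since \eqref{eq:l1} gives $L(Z)\le\max_vD_v/\sigma$.

\subsection{Conditioning on the Influential Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $Z_n\to\mcZ$ in law. Pass to a subsequence along which $M_n\ge\eps>0$ and $|K_n|=k$ is constant, and label the vertices of $K_n$ by $1,\dots,k$. Given that they receive the colors $\rho\in\{\pm1\}^k$, we have $Z_n=\mu_{n,\rho}+F_{n,\rho}$, where
\[
\mu_{n,\rho}:=\sum_{S\subseteq K_n}a_S\rho^S,\qquad F_{n,\rho}:=\sum_{S\not\subseteq K_n}a_S\rho^{S\cap K_n}X^{S\setminus K_n}.
\]
Collecting like terms cannot increase a sum of absolute values, so \eqref{eq:l1} gives $L(F_{n,\rho})\le\delta_n\to0$.

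Let $s_{n,\rho}$ be the standard deviation of $F_{n,\rho}$. The average of $\mu_{n,\rho}^2+s_{n,\rho}^2$ over $\rho$ is $\EE[Z_n^2]=1$. Passing to a further subsequence, we may assume that $\mu_{n,\rho}\to\mu_\rho$ and $s_{n,\rho}\to s_\rho$ for every $\rho$. Then $F_{n,\rho}\to s_\rho\mcZ$ in law. For $s_\rho>0$ this is Proposition~\ref{prop:light} applied to $F_{n,\rho}/s_{n,\rho}$, and for $s_\rho=0$ it is Chebyshev's inequality.

The law of $\mcZ$ is therefore the uniform mixture of the laws of $\mu_\rho+s_\rho\mcZ$. Comparing the moment generating functions of these two equal laws gives
\[
2^{-k}\sum_\rho\exp\Big(\mu_\rho t+\tfrac12(s_\rho^2-1)t^2\Big)=1\qquad\text{for all }t\in\RR .
\]
Each summand is positive, hence bounded on $\RR$. So it either equals $1$ identically or tends to $0$ as $t\to\infty$. The average is $1$, so every summand equals $1$ identically, and $\mu_\rho=0$ for every $\rho$.

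On the other hand, let $U_n$ be a pair with $D_{U_n}\ge\eps\sigma_n$. Both of its vertices have $D_v\ge\eps\sigma_n$, so $U_n\subseteq K_n$ as soon as $\delta_n<\eps$. All coefficients of $Z_n$ are nonnegative, so for $\rho=(1,\dots,1)$,
\[
\mu_{n,\rho}=\sum_{S\subseteq K_n}a_S\ge a_{U_n}\ge2^{1-r}\eps .
\]
This contradicts $\mu_\rho=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:main} gives everything except the necessity of $\kappa_n\to0$. For this we use Bonami's inequality \cite[Theorem 9.21]{OD}: a polynomial of degree at most $r$ in uniform signs has $\|F\|_6\le5^{r/2}\|F\|_2$. The variables $Z_n^4$ are therefore uniformly integrable, and $Z_n\to\mcZ$ in law implies $\EE[Z_n^4]\to3$.
\end{proof}

\end{document}
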